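\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Part}[1]{\medskip\noindent\textbf{Part #1.}}

\begin{document}
\title{\textbf{A short proof of Dey's theorem on closed geodesics in non-compact Riemannian manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
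\maketitle

\begin{abstract}
\noindent
Let $U$ be a bounded, concave, open subset of a complete Riemannian manifold $M$, with connected complement $A$. For connected $U$ with $C^0$ boundary, Dey proved that if $M$ has no non-trivial closed geodesic, then $\pi_1(M,A)\neq 0$, and the inclusion of free loop spaces $\La A\hookrightarrow\La M$ is a bijection on path-components and a weak homotopy equivalence on each component of non-contractible loops. We give a short proof of this theorem, and of the six criteria for the existence of a closed geodesic that Dey derived from it. The only geometric tool is a self-map of a compact set of geodesic polygons. For the theorem itself, we need neither the connectedness of $U$ nor any assumption on $\del U$.
\end{abstract}

\section{Introduction}

The existence problem for closed geodesics goes back to Poincar\'e \cite{Poi}. Birkhoff \cite{Bir} solved it for the two-sphere by shortening all the loops of a sweepout at once, and Lyusternik and Fet \cite{LF} solved it for all closed Riemannian manifolds.

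On a non-compact manifold, loops may drift to infinity as they are shortened, and closed geodesics need not exist. Complete surfaces were studied by Thorbergsson \cite{Tho} and Bangert \cite{Ban}. In higher dimensions, Benci and Giannoni \cite{BG} and Asselle and Mazzucchelli \cite{AM} obtained closed geodesics from the homology of the free loop space, under assumptions on the curvature or the conjugate points at infinity. Chambers, Liokumovich, Nabutovsky and Rotman \cite{CLNR} assumed instead that the ends are locally convex. They found a geodesic net with one vertex and conjectured that there is also a closed geodesic. Beach \cite{Bea} bounded the length of such a net when the volume is finite. Dey \cite{Dey} established the conjecture under topological assumptions. The purpose of this paper is to give a simpler proof of Dey's results.

Throughout, $M$ is a connected, complete Riemannian manifold of dimension $n\geq1$, and $\La X$ is the free loop space of a space $X$.

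\begin{defn}\label{d.conv}
A set $A\subset M$ is \emph{$\delta$-convex}, for a given $\delta>0$, if any two of its points at distance at most $\delta$ are joined by a minimizing geodesic of $M$ that lies in $A$. The complement of such a set is called \emph{concave}.
\end{defn}

\begin{thm}\label{t.1}
Let $U\subset M$ be non-empty, open, bounded and concave, and let $A=M\setminus U$ be non-empty and connected. If $M$ has no non-trivial closed geodesic, then the following statements hold.
\begin{itemize}
\item[(a)] The map $\pi_0(\La A)\to\pi_0(\La M)$ is a bijection.
\item[(b)] If $c\in\La A$ is not contractible in $A$, then $\pi_i(\La A,c)\to\pi_i(\La M,c)$ is an isomorphism for every $i\geq1$.
\item[(c)] $\pi_1(M,A)\neq0$.
\end{itemize}
\end{thm}

For connected $U$, statements (a)--(c) make up the condition $(*)$ of \cite{Dey}. Thus Theorem \ref{t.1} contains \cite[Theorem 1.2]{Dey}, where $U$ is also assumed to be connected and to have $C^0$ boundary. From it we deduce \cite[Theorem 1.3]{Dey}, which reads as follows.

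\begin{thm}\label{t.2}
Let $U$ and $A$ be as in the first sentence of Theorem \ref{t.1}, and assume also that $U$ is connected and has $C^0$ boundary. Each of the following conditions forces $M$ to have a non-trivial closed geodesic:
\begin{itemize}
\item[(i)] $\pi_1(M,A)=0$;
\item[(ii)] $H_1(M,A)\neq0$;
\item[(iii)] $\del U$ is disconnected;
\item[(iv)] $\del U$ is connected and $\pi_1(\del U)$ is trivial;
\item[(v)] $\pi_1(M)$ is finite or Abelian;
\item[(vi)] $\pi_1(U)$ is finite or Abelian.
\end{itemize}
\end{thm}

\begin{rmk}
The excluded case $A=\emptyset$ is the Lyusternik--Fet theorem, and it follows from Theorem \ref{t.1} too. Indeed, if $M$ is closed and $p\in M$, then $U=M\setminus\{p\}$ is concave. For this choice, (a) says that $M$ is simply connected and (c) says that it is not.
\end{rmk}

We now describe the proof and its relation to earlier work. All three statements of Theorem \ref{t.1} come from Proposition \ref{p.def}: in the absence of closed geodesics, a family of loops can be deformed, keeping loops in $A$ inside $A$ and fixing the constant loops, until every loop is constant or lies in $A$. Statements (a) and (b) follow at once. For (c), we sweep out a ball by circles to show that if $(M,A)$ is $k$-connected for some $k\geq1$, then it is $(k+1)$-connected. This cannot hold for all $k$, because $H_n(M,A;\bbz_2)\neq0$.

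The ingredients are classical. Curve shortening and sweepouts by circles are due to Birkhoff and Lyusternik--Fet; see \cite[Appendix A.1]{Kli}, and \cite{LZ} for a non-compact application. Geodesic polygons are used as in \cite[\S16]{Mil}. The invariance of convex sets under shortening is also central in \cite{Tho,Ban,CLNR}. From \cite{Dey} we take the overall plan: shorten with a cut-off, contract the short loops, and push the resulting constant loops into $A$ using the connectivity of $(M,A)$. The connectedness argument behind (b) is also Dey's. The simplification comes from three changes.
\begin{itemize}
\item We build the cut-off into the step size of the shortening map, which then sends one compact set of polygons in $M$ to itself. This replaces the auxiliary closed manifold, the Sobolev loop space and the length measures of \cite{Dey}, as well as the separate minimization argument given there.
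\item We contract short loops along geodesics wherever they are. By convexity this is harmless in $A$, so no isotopy across a collar of $\del U$ is needed.
\item We sweep out the ball in polar coordinates, so that one face of the parameter cube consists of constant loops, which are free to move. This replaces the computation of the relative homotopy groups of the free loop space in \cite[Section 3]{Dey}.
\end{itemize}

\section{Notations and Preliminaries}

\subsection{Notations}
From now on, $U$ and $A$ are as in the first sentence of Theorem \ref{t.1}, and $A$ is $\delta$-convex. The closure $\ov U$ is compact since $M$ is complete. By $\delta$-convexity the path-components of $A$ are open in $A$, so $A$ is path-connected.

\begin{itemize}
\item $I$, $S^1$ : the interval $[0,1]$ and the circle $\bbr/\bbz$.
\item $\La X$ : the continuous maps $S^1\to X$, with the compact-open topology.
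\item $\La^0$ : the constant loops in $M$. We identify $\La^0$ with $M$.
\item $r(K)$ : for a compact set $K\subset M$, a number in $(0,\delta]$ that is smaller than the injectivity radius of $M$ at every point of $K$.
\item $\sigma_{p,q}$ : for $p\in K$ and $d(p,q)\leq r(K)$, the unique minimizing geodesic $I\to M$ from $p$ to $q$. The point $\sigma_{p,q}(t)$ depends continuously on $(p,q,t)$, and
\begin{equation}\label{e.conv}
p,q\in A\ \Longrightarrow\ \sigma_{p,q}(I)\subset A.
\end{equation}
\end{itemize}

\subsection{Facts from algebraic topology}
Let $B\subset Y$ be non-empty spaces. If both are path-connected, we call $(Y,B)$ \emph{$k$-connected} when $\pi_i(Y,B)=0$ for $1\leq i\leq k$. We use four textbook facts.

\begin{itemize}
\item[(T1)] If a map $(D^k,\del D^k)\to(Y,B)$ is homotopic through maps of pairs to a map into $B$, then it is homotopic rel $\del D^k$ to a map into $B$. In particular, it represents the trivial relative homotopy class \cite[pp.~343, 346]{Hat}.
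\item[(T2)] If $(Y,B)$ is $k$-connected and $(X,X')$ is a CW pair with $\dim X\leq k$, then every map $(X,X')\to(Y,B)$ is homotopic rel $X'$ to a map into $B$ \cite[Lemma 4.6]{Hat}.
\item[(T3)] If $(Y,B)$ is $k$-connected for every $k$, then $H_*(Y,B;\bbz_2)=0$ \cite[Proposition 4.21]{Hat}.
\item[(T4)] If $K\subset M$ is compact and $x\in K$, then the natural map from $H_n(M,M\setminus K;\bbz_2)$ to $H_n(M,M\setminus\{x\};\bbz_2)\cong\bbz_2$ is onto \cite[Lemma 3.27]{Hat}.
\end{itemize}

\subsection{Birkhoff's shortening of polygons}
An \emph{$N$-gon} is a loop $\ga$ whose restriction to each interval $[\frac iN,\frac{i+1}N]$ is a minimizing geodesic of constant, possibly zero, speed. Its \emph{vertices} are the points $x_i=\ga(i/N)$, $i\in\bbz/N\bbz$, and its \emph{energy} is
\[
E(\ga)=\int_0^1|\ga'|^2=N\sum_i d(x_i,x_{i+1})^2 .
\]
The length of $\ga$ is at most $\sqrt{E(\ga)}$. An $m$-gon is also an $N$-gon for every multiple $N$ of $m$.

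\begin{lem}\label{l.Bir}
Let $\ga$ be an $N$-gon, let $t\in I$, and let $\beta$ be an $N$-gon with vertices $\ga(\frac{i+t}N)$. Then $E(\beta)\leq E(\ga)$. If $0<t<1$ and equality holds, then $\ga$ is a constant loop or a closed geodesic.
\end{lem}

\begin{proof}
Put $s_i=\frac{i+t}N$. By the Cauchy--Schwarz inequality,
\[
N\,d\big(\ga(s_i),\ga(s_{i+1})\big)^2\leq N\Big(\int_{s_i}^{s_{i+1}}|\ga'|\Big)^2\leq\int_{s_i}^{s_{i+1}}|\ga'|^2 .
\]
Summing over $i$ gives $E(\beta)\leq E(\ga)$. In case of equality, $\ga$ is length-minimizing and of constant speed on each $[s_i,s_{i+1}]$, so it is a geodesic there. If $0<t<1$, every break point $j/N$ is interior to one of these intervals. Hence $\ga$ is a geodesic near every point of $S^1$.
\end{proof}

\section{Deformation of families in the free loop space}

We call a homotopy $F_t:X\to\La M$, $t\in I$, \emph{admissible} if for all $v\in X$ and $t\in I$,
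\[
F_0(v)\in\La A\ \Longrightarrow\ F_t(v)\in\La A,\qquad\quad F_0(v)\in\La^0\ \Longrightarrow\ F_t(v)=F_0(v).
\]
A concatenation of admissible homotopies is admissible.

\begin{pro}\label{p.def}
Assume that $M$ has no non-trivial closed geodesic. Let $k\geq0$ and let $F:I^k\to\La M$ be continuous. Then there are an admissible homotopy from $F$ to a map $F^*$, and a subdivision of $I^k$ into a grid of closed cubes, such that $F^*$ maps each cube either into $\La A$ or into $\La^0$.
\end{pro}

\begin{proof}
We concatenate three admissible homotopies.

\Part{1} We first replace the loops by polygons. Let $K_0$ be a compact set containing $\ov U$ and all the loops $F(v)$, and put $r_0=r(K_0)$. By uniform continuity there is an $m$ such that
\[
d\big(F(v)(s),F(v)(s')\big)\leq r_0/2\qquad\text{whenever } v\in I^k \text{ and } |s-s'|\leq 1/m .
\]
Let $F'(v)$ be the $m$-gon with vertices $F(v)(i/m)$. It depends continuously on $v$, and its speed is at most $L:=mr_0$. For $s\in[\frac im,\frac{i+1}m]$, both $F(v)(s)$ and $F'(v)(s)$ lie within $r_0/2$ of $F(v)(i/m)$. So the loops
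\[
s\mapsto\sigma_{F(v)(s),\,F'(v)(s)}(t)
\]
are defined, and they form a homotopy from $F$ to $F'$. This homotopy fixes the constant loops. If $F(v)$ lies in $A$, then by \eqref{e.conv} so does $F'(v)$, and then so do all the intermediate loops. Thus the homotopy is admissible.

\Part{2} Next we shorten the polygons. Fix $o\in M$ and put
\[
R=L+\max_{x\in K_0}d(o,x),\qquad K=\{x\in M:d(o,x)\leq R+L\},\qquad r=r(K).
\]
Choose a multiple $N$ of $m$ with $L/N\leq r$. Let $\cP\subset\La M$ be the set of $N$-gons $\ga$ of speed at most $L$ with $d(o,\ga(0))\leq R$. It contains $F'(I^k)$, and all its members lie in $K$. Taking vertices is therefore a homeomorphism from $\cP$ onto the set of tuples $(x_i)_{i\in\bbz/N\bbz}$ with
\begin{equation}\label{e.tuple}
d(o,x_0)\leq R\qquad\text{and}\qquad d(x_i,x_{i+1})\leq L/N\ \text{ for all } i.
\end{equation}
In particular $\cP$ is compact, $E$ is continuous on $\cP$, and $0\leq E\leq L^2$ there.

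For $\ga\in\cP$, define the step size
\[
\tau(\ga)=\frac{R-d(o,\ga(0))}{2R}\in[0,\tfrac12].
\]
If $0\leq t\leq\tau(\ga)$, the points $x_i=\ga(\frac{i+t}N)$ satisfy \eqref{e.tuple}, because $\ga$ is $L$-Lipschitz and $tL\leq\tau(\ga)R\leq R-d(o,\ga(0))$. So they are the vertices of a unique polygon $S_t\ga\in\cP$, which depends continuously on $(t,\ga)$. Define
\[
\Psi:\cP\to\cP,\qquad\Psi(\ga)=S_{\tau(\ga)}\ga .
\]
By \eqref{e.conv}, $(\ga,t)\mapsto S_{t\tau(\ga)}\ga$ is an admissible homotopy from the identity of $\cP$ to $\Psi$. By Lemma \ref{l.Bir}, $E\circ\Psi\leq E$.

Put $\ve=r/3$ and consider the compact set
\[
\cC=\{\ga\in\cP:\ \ga\text{ meets }\ov U\text{ and }E(\ga)\geq\ve^2\}.
\]
If $\ga\in\cC$, then $\ga(0)$ is within $L/2$ of $\ov U\subset K_0$, so $d(o,\ga(0))<R$ and $\tau(\ga)>0$. As $\ga$ is neither constant nor a closed geodesic, Lemma \ref{l.Bir} gives $E(\Psi(\ga))<E(\ga)$. By compactness there is an $\eta>0$ such that $E\circ\Psi\leq E-\eta$ on $\cC$.

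Fix an integer $j>L^2/\eta$. For any $\ga\in\cP$, one of the polygons $\ga,\Psi(\ga),\dots,\Psi^{j-1}(\ga)$ is outside $\cC$, since otherwise $E(\Psi^j(\ga))<0$. That polygon lies in $A$ or has energy less than $\ve^2$, and $\Psi$ preserves each of these two properties. Hence the map $F''=\Psi^j\circ F'$, which is joined to $F'$ by an admissible homotopy, satisfies
\begin{equation}\label{e.alt}
F''(v)\in\La A\qquad\text{whenever}\qquad e(v):=\sqrt{E(F''(v))}\geq\ve .
\end{equation}

\Part{3} Finally we contract the short polygons. Let $\phi:\bbr\to I$ be continuous, equal to $1$ on $(-\infty,2\ve]$ and to $0$ on $[3\ve,\infty)$. If $e(v)\leq3\ve=r$, then $\ga=F''(v)$ has length at most $r$, and we deform it through the loops
\[
s\mapsto\sigma_{\ga(s),\,\ga(0)}\big(t\,\phi(e(v))\big),\qquad t\in I .
\]
If $e(v)\geq3\ve$, we leave $F''(v)$ unchanged. The two rules agree when $e(v)=3\ve$, so they define a homotopy of $F''$. It is admissible by \eqref{e.conv}. Let $F^*$ be its final map. Then $F^*(v)\in\La^0$ if $e(v)\leq2\ve$, and by \eqref{e.alt}, $F^*(v)\in\La A$ if $e(v)\geq\ve$.

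Choose the grid so fine that the continuous function $e$ varies by at most $\ve$ on each cube. On each cube we then have $e\leq2\ve$ throughout or $e\geq\ve$ throughout.
\end{proof}

\section{Proof of Theorems \ref{t.1} and \ref{t.2}}

\begin{proof}[Proof of Theorem \ref{t.1}]
Parts 1 and 2 prove (a) and (b). Parts 3 and 4 prove (c).

\Part{1} By Proposition \ref{p.def} with $k=0$, every loop in $M$ is freely homotopic to a loop in $A$ or to a constant loop. A constant loop can be moved into $A$, as $M$ is connected. So $\pi_0(\La A)\to\pi_0(\La M)$ is onto.

\Part{2} Let $c\in\La A$ be non-contractible in $A$, and let $\Pi$ be its path-component in $\La A$. Then $\Pi\cap\La^0=\emptyset$. Let $k\geq1$ and let $F:(I^k,\del I^k)\to(\La M,\La A)$ be a map with $F(v_0)=c$ for some $v_0\in\del I^k$. Apply Proposition \ref{p.def}. The admissible homotopy is a homotopy of pairs, and $F^*(v_0)\in\Pi$.

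If a cube of the grid contains a point that $F^*$ sends to $\Pi$, then that cube is not mapped into $\La^0$. So it is mapped into $\La A$ and, being path-connected, into $\Pi$. Passing from cube to adjacent cube, we obtain $F^*(I^k)\subset\Pi$. By (T1), $F$ is homotopic rel $\del I^k$ to a map into $\La A$.

Thus $\pi_k(\La M,\La A,c)=0$ for all $k\geq1$, and the exact sequence of the pair gives (b). The case $k=1$ shows that a loop in $A$ which is freely homotopic to $c$ in $M$ belongs to $\Pi$. The loops that are contractible in $A$ form a single path-component of $\La A$, because $A$ is path-connected. Hence $\pi_0(\La A)\to\pi_0(\La M)$ is one-to-one, and (a) is proved.

\Part{3} We show that if $(M,A)$ is $k$-connected for some $k\geq1$, then it is $(k+1)$-connected. Let $\Delta\subset\mathbb{C}$ be the closed unit disc, so that $D=I^{k-1}\times\Delta$ is a $(k+1)$-ball. Given $f:(D,\del D)\to(M,A)$, define
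\[
F:I^k=I^{k-1}\times I\to\La M,\qquad F(y,\rho)(s)=f\big(y,\rho\, e^{2\pi\sqrt{-1}\,s}\big).
\]
Put $Z=I^{k-1}\times\{0\}$ and $W=(\del I^{k-1}\times I)\cup(I^{k-1}\times\{1\})$. Then
\begin{equation}\label{e.bc}
F(Z)\subset\La^0\qquad\text{and}\qquad F(W)\subset\La A .
\end{equation}
Polar coordinates define a quotient map $I^k\times S^1\to D$ of compact Hausdorff spaces. It collapses only the circles over $Z$, and the preimage of $\del D$ is $W\times S^1$. Therefore any homotopy of $F$ that preserves \eqref{e.bc} induces a homotopy of $f$ through maps of pairs. By (T1), it suffices to find such a homotopy from $F$ to a map into $\La A$.

Admissible homotopies preserve \eqref{e.bc}, so we may replace $F$ by the map $F^*$ of Proposition \ref{p.def}. Regard the grid as a cell complex, whose cells are the cubes and all their faces. Let $X_0$ be the union of the closed cells that $F$ maps into $\La^0$, and let $X_A$ be the union of those that it maps into $\La A$. These are subcomplexes, and
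\[
X_0\cup X_A=I^k,\qquad Z\subset X_0,\qquad W\subset X_A .
\]
Under the identification $\La^0=M$, the restriction of $F$ to $X_0$ is a map $(X_0,X_0\cap X_A)\to(M,A)$. Since $\dim X_0\leq k$, (T2) deforms it through constant loops, rel $X_0\cap X_A$, to a map into $A$. Extend this homotopy to $I^k$ by keeping $F$ fixed on $X_A$. The result preserves \eqref{e.bc} and ends at a map into $\La A$, as required.

\Part{4} Suppose that $\pi_1(M,A)=0$. By Part 3, $(M,A)$ is $k$-connected for every $k$, so $H_n(M,A;\bbz_2)=0$ by (T3). On the other hand, for $x\in U$ we have $M\setminus\ov U\subset A\subset M\setminus\{x\}$, and the composition
\[
H_n(M,M\setminus\ov U;\bbz_2)\to H_n(M,A;\bbz_2)\to H_n(M,M\setminus\{x\};\bbz_2)\cong\bbz_2
\]
is onto by (T4). This contradiction proves (c).
\end{proof}

In Theorem \ref{t.2}, the assumption of a $C^0$ boundary means that $\ov U$ and $A$ are topological manifolds with common boundary $\del U$. This boundary has a collar on each side \cite{Bro}. Consequently $\pi_1(U)\cong\pi_1(\ov U)$, and the Mayer--Vietoris and Seifert--van Kampen theorems apply to the decomposition $M=\ov U\cup A$.

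\begin{proof}[Proof of Theorem \ref{t.2}]
We assume that $M$ has no non-trivial closed geodesic and show that each of (i)--(vi) fails. For (i), this is Theorem \ref{t.1}(c). Fix a base point in $\del U$, put $G=\pi_1(M)$, and let $G_A\subset G$ be the image of $\pi_1(A)$. By statements (c) and (a) of Theorem \ref{t.1},
\begin{equation}\label{e.cover}
G_A\neq G\qquad\text{and}\qquad G=\bigcup_{g\in G}g\,G_A\,g^{-1}.
\end{equation}
This is impossible for Abelian $G$. It is also impossible for finite $G$, since the union then has at most $[G:G_A](|G_A|-1)+1<|G|$ elements. So (v) fails.

By \eqref{e.cover}, $H_1(A)\to H_1(M)$ is onto. As $A$ is path-connected, it follows that $H_1(M,A)=0$, so (ii) fails. It also follows that the first map in the exact sequence
\[
H_1(\ov U)\oplus H_1(A)\to H_1(M)\to\tilde H_0(\del U)\to\tilde H_0(\ov U)\oplus\tilde H_0(A)=0
\]
is onto. Hence $\del U$ is connected, and (iii) fails.

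Let $G_U$ and $G_\del$ be the images in $G$ of $\pi_1(\ov U)$ and $\pi_1(\del U)$. By the Seifert--van Kampen theorem, the maps $\pi_1(\ov U)\to G_U$ and $\pi_1(A)\to G_A$ induce a homomorphism $G\to G_U*_{G_\del}G_A$. It is inverse to the natural map in the other direction, as one checks on generators. So
\[
G=G_U*_{G_\del}G_A .
\]
Since $G\neq G_A$, there is an element $u\in G_U\setminus G_\del$. Suppose there is also an element $a\in G_A\setminus G_\del$. Then $(ua)^m$ is a reduced word of length $2m$. By the normal form theorem for amalgams \cite[I.1.2]{Ser}, it is not a product of fewer than $2m$ elements of $G_U\cup G_A$. But \eqref{e.cover} gives $ua=ghg^{-1}$ with $h\in G_A$, so $(ua)^m=gh^mg^{-1}$ is such a product with a number of factors independent of $m$. This contradiction shows that
\[
G_A=G_\del,\qquad\text{and hence}\qquad G=G_U .
\]
If (iv) held, the first equality would make $G_A$ trivial, contrary to \eqref{e.cover}. If (vi) held, the second equality would give (v), which we have excluded.
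\end{proof}

\begin{rmk}
We passed to the images $G_U$ and $G_\del$ because $\pi_1(\ov U)\to G$ need not be injective. For (iv) and (vi), the proof in \cite{Dey} uses Lemma 4.8 there. That lemma asserts, for purely topological reasons, that if the conjugates of $G_A$ cover $G$, then the conjugates of the image of $\pi_1(\del U)$ cover $\pi_1(\ov U)$. In this generality the assertion fails. For the exterior $\ov U$ of the trefoil knot in $S^3$, the group $G$ is trivial, while $\pi_1(\ov U)$ maps onto the symmetric group on three letters with $\pi_1(\del U)$ going to a subgroup of order two. The argument above does not use that lemma, and it shows that \cite[Theorem 1.3]{Dey} holds as stated.
\end{rmk}

\begin{thebibliography}{CLNR23}

\bibitem[AM17]{AM} L. Asselle and M. Mazzucchelli, \emph{On the existence of infinitely many closed geodesics on non-compact manifolds}, Proc. Amer. Math. Soc. \textbf{145} (2017); arXiv:1602.03679.

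\bibitem[Ban80]{Ban} V. Bangert, \emph{Closed geodesics on complete surfaces}, Math. Ann. \textbf{251} (1980), 83--96.

\bibitem[Bea26]{Bea} I. Beach, \emph{The shortest geodesic flower on a manifold with locally convex ends and finite volume}, arXiv:2605.12642 (2026).

\bibitem[BG92]{BG} V. Benci and F. Giannoni, \emph{On the existence of closed geodesics on noncompact Riemannian manifolds}, Duke Math. J. \textbf{68} (1992), 195--215.

\bibitem[Bir17]{Bir} G. D. Birkhoff, \emph{Dynamical systems with two degrees of freedom}, Trans. Amer. Math. Soc. \textbf{18} (1917), 199--300.

\bibitem[Bro62]{Bro} M. Brown, \emph{Locally flat imbeddings of topological manifolds}, Ann. of Math. (2) \textbf{75} (1962), 331--341.

\bibitem[CLNR23]{CLNR} G. R. Chambers, Y. Liokumovich, A. Nabutovsky and R. Rotman, \emph{Geodesic nets on non-compact Riemannian manifolds}, J. Reine Angew. Math. \textbf{799} (2023), 287--303.

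\bibitem[Dey23]{Dey} A. Dey, \emph{Existence of closed geodesics on certain non-compact Riemannian manifolds}, arXiv:2308.00217 (2023). Statement numbers refer to the arXiv text.

\bibitem[Hat02]{Hat} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[Kli78]{Kli} W. Klingenberg, \emph{Lectures on Closed Geodesics}, Springer-Verlag, 1978.

\bibitem[LF51]{LF} L. A. Lyusternik and A. I. Fet, \emph{Variational problems on closed manifolds}, Doklady Akad. Nauk SSSR (N.S.) \textbf{81} (1951), 17--18.

\bibitem[LZ19]{LZ} C. Lange and C. Zwickler, \emph{Closed geodesics on compact orbifolds and on noncompact manifolds}, arXiv:1909.10388 (2019).

\bibitem[Mil63]{Mil} J. Milnor, \emph{Morse Theory}, Annals of Mathematics Studies 51, Princeton University Press, 1963.

\bibitem[Poi05]{Poi} H. Poincar\'e, \emph{Sur les lignes g\'eod\'esiques des surfaces convexes}, Trans. Amer. Math. Soc. \textbf{6} (1905), 237--274.

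\bibitem[Ser80]{Ser} J.-P. Serre, \emph{Trees}, Springer-Verlag, 1980.

\bibitem[Tho78]{Tho} G. Thorbergsson, \emph{Closed geodesics on non-compact Riemannian manifolds}, Math. Z. \textbf{159} (1978), 249--258.

\end{thebibliography}

\end{document}
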